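\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon_n}
\newcommand{\near}{\le_{\varepsilon}}
\newcommand{\Lp}[1]{\bigl\| #1 \bigr\|_{\mathsf{L}_p}}
\newcommand{\fro}[1]{\| #1 \|_{\mathrm{F}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof that Network Signflipping\\Recovers the Spectral Noise Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Hong and Cape on network signflip parallel analysis.
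The theorem concerns degree-corrected stochastic blockmodels with weak community structure.
It says that the operator norm of the randomly signflipped normalized adjacency matrix is within $O(\sqrt{\log n/n})$ of the operator norm of the noise, in every moment.
The original argument combines a long perturbation expansion with the local law for Wigner-type matrices.
We replace the expansion by one entrywise estimate.
We replace the local law by a cycle of elementary comparisons, based on the observation that the moments of the noise entries are dominated by those of a matrix with a Gaussian component of constant size.
The only results quoted are textbook concentration and Gaussian comparison inequalities.
The proof also identifies the noise floor by a variational formula, and it covers degree sequences for which the hypotheses of the local law fail.
\end{abstract}

\noindent\textbf{Keywords:} Parallel analysis, random graphs, operator norm, Gaussian comparison.

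% =========================
\section{Introduction}
\label{sec:intro}

A spectral embedding of a network should keep the eigenvectors that carry structure and discard those produced by noise.
When communities are weak, the two kinds of eigenvalues have the same order of magnitude, so the size of the noise has to be estimated accurately.
Hong and Cape \cite{HC} proposed to do this by multiplying the entries of a normalized adjacency matrix by independent random signs and taking the operator norm of the result.
Their method, NetFlipPA, keeps the eigenvalues whose magnitudes exceed this threshold.
Their main result \cite[Theorem~6.5]{HC} states that the threshold matches the operator norm of the noise, called the spectral noise floor, up to an error of order $\sqrt{\log n/n}$.

The difficulty is that centered Bernoulli variables are skewed.
Signflipping preserves the variances of the noise entries but changes their laws.
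One must therefore show that the operator norm depends only on the variances, with an error barely larger than a single entry of the matrix.
In \cite{HC}, this is deduced from the local law and eigenvalue rigidity of Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK1,AEK2}.
A separate term-by-term expansion removes the signal and the degree normalization.

We prove the same theorem, with the same hypotheses and rate, without either ingredient.
The paper makes three contributions.
\begin{enumerate}
\item We show that the normalized adjacency matrix and its noise part differ by $O(\sqrt{\log n}/n)$ in each entry (Theorem~\ref{thm:entry}).
After signflipping, this already controls their difference in operator norm, so no signal matrix has to be computed.
\item We locate the norm of the noise, with or without signflips, by a direct argument (Theorem~\ref{thm:floor}).
Raising the higher moments of the entries can only raise the expected trace exponential, and this leaves room to insert a Gaussian component of constant size.
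That component smooths the largest eigenvalue enough for a plain Lindeberg replacement.
\item We deduce the theorem of Hong and Cape (Theorem~\ref{thm:main}), together with a deterministic formula for the noise floor.
The proof needs no delocalization of eigenvectors, which can fail in this model (Remark~\ref{rem:hub}).
\end{enumerate}

Section~\ref{sec:notation} fixes notation and states the inequalities we quote.
Section~\ref{sec:theory} presents the model and the results.
Section~\ref{sec:related} describes where the ideas come from, and Section~\ref{sec:conclusion} concludes.
All proofs are in the appendices.

% =========================
\section{Notation and Mathematical Preliminaries}
\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\fro{\cdot}$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest absolute entry.
The largest eigenvalue of a symmetric matrix $B$ is $\lambda(B)$, and $\circ$ is the entrywise product.
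For a random variable, $\|\cdot\|_{\mathsf{L}_p}$ is the $p$-th moment norm and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.
A symmetric random matrix \emph{has independent entries} if those on and above the diagonal are independent.

Throughout, $n$ is sufficiently large and
\[
\eps \coloneqq \sqrt{\log n/n}.
\]
The constants in $C$, $O(\cdot)$ and $\lesssim$ may depend on $p$ and on the fixed parameters in the hypotheses, but on nothing else.
We write $x \near y$ for $x \le y + C\eps$.

Besides Hoeffding's inequality, we quote three standard facts.
\begin{description}
\item[Norm bound {\cite[Corollary~4.4.8]{Ver}}.]
If a symmetric $n\times n$ matrix $Z$ has independent centered entries with $|Z_{ij}|\le\delta$, then
\begin{equation}\label{eq:norm}
\Lp{\|Z\|}\lesssim\delta\sqrt n .
\end{equation}
\item[Concentration {\cite[Theorems~5.2.2 and~5.2.16]{Ver}}.]
Let $X$ have independent coordinates that are all standard Gaussian or all bounded by one.
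If $f$ is convex and $1$-Lipschitz, then $\|f(X)-\E f(X)\|_{\psi_2}$ is bounded by a universal constant.
\item[Sudakov--Fernique inequality {\cite{Vit}}.]
Let $X_t$ and $Y_t$ be continuous centered Gaussian processes on a compact metric space, with $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$.
Then $\E\max_t\{\mu(t)+X_t\}\le\E\max_t\{\mu(t)+Y_t\}$ for every continuous deterministic $\mu$.
\end{description}

Call $Z$ \emph{tame} if it is the sum of two independent symmetric matrices with independent centered entries, where the first has entries bounded by $C/\sqrt n$ and the second has Gaussian entries of variance at most $C/n$.
Either summand may be zero.
The function $\lambda$ is convex and $\sqrt2$-Lipschitz in the upper triangular entries.
Applying concentration to one summand and then to the other gives
\begin{equation}\label{eq:conc}
\|\lambda(B+Z)-\E\lambda(B+Z)\|_{\psi_2}\lesssim n^{-1/2}
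\end{equation}
for tame $Z$, uniformly over deterministic symmetric $B$.

% =========================
\section{Theoretical Guarantees}
\label{sec:theory}

We first recall the model.
We then reduce the signflipped matrix to signflipped noise, locate the norm of the noise, and state the main result.

\subsection{Degree-corrected Stochastic Blockmodels}

Let $A\in\{0,1\}^{n\times n}$ be symmetric with independent entries $A_{ij}\sim\operatorname{Bernoulli}(P_{ij})$.
Node $i$ has a degree parameter $q_i$ and a community label $g_i$.
The following is \cite[Assumption~6.1]{HC}.

\begin{assumption}\label{ass:model}
The edge probabilities are $P_{ij}=q_iq_j(1+M_{g_ig_j}/\sqrt n)$, where $|M_{g_ig_j}|\le M_{\max}$ and $0<q_{\min}\le q_i\le q_{\max}<1$.
The constants $M_{\max}$, $q_{\min}$ and $q_{\max}$ do not depend on $n$.
The number and sizes of the communities are arbitrary.
\end{assumption}

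Fix $\alpha\in\R$, and let $d_i=\sum_jA_{ij}$ and $d_+=\sum_id_i$.
The normalized adjacency matrix and its noise part, denoted $L_\alpha$ and $\widetilde N_\alpha$ in \cite{HC}, have entries
\begin{equation}\label{eq:LN}
L_{ij}\coloneqq\frac{d_+^{\alpha}}{\sqrt n}\,d_i^{-\alpha}d_j^{-\alpha}\Bigl(A_{ij}-\frac{d_id_j}{d_+}\Bigr),
\qquad
N_{ij}\coloneqq\frac{1}{\sqrt n}\,(q_iq_j)^{-\alpha}(A_{ij}-P_{ij}).
\end{equation}
As in \cite{HC}, every power of zero is read as zero.
The signflip matrix $R$ is uniform on the symmetric matrices in $\{-1,1\}^{n\times n}$ and is independent of $A$.

\subsection{Entrywise Approximation of the Normalized Adjacency Matrix}

The matrix $L-N$ contains the signal, so its operator norm need not be small.
Its entries are small, however, and that is enough once their signs are randomized.
The proof is in Appendix~\ref{app:entry}.

\begin{theorem}[Entrywise Approximation]\label{thm:entry}
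Under Assumption~\ref{ass:model}, for every $\alpha\in\R$ and every positive integer $p$,
\[
\Lp{\|L-N\|_{\max}}\lesssim\frac{\eps}{\sqrt n}
\qquad\text{and}\qquad
\Lp{\|R\circ(L-N)\|}\lesssim\eps .
\]
\end{theorem}

\subsection{Location of the Noise Floor}

For a symmetric matrix $S$ with nonnegative entries, define
\begin{equation}\label{eq:xi}
\xi(S)\coloneqq\inf_{m\in(0,\infty)^n}\ \max_i\Bigl\{\frac1{m_i}+(Sm)_i\Bigr\}.
\end{equation}
To leading order, the variance of $N_{ij}$ is
\begin{equation}\label{eq:S}
S_{ij}=\frac{(q_iq_j)^{1-2\alpha}(1-q_iq_j)}{n}=\frac{a_ib_j+b_ia_j}{n},
\qquad
a_i=q_i^{1-2\alpha}(1-q_i),\quad b_i=\tfrac12q_i^{1-2\alpha}(1+q_i).
\end{equation}
The next theorem treats all variance profiles of this form.

\begin{theorem}[The Variances Determine the Norm]\label{thm:floor}
Fix $\kappa\ge1$.
Let $a,b\in[\kappa^{-1},\kappa]^n$ and $S=(ab^\top+ba^\top)/n$.
Let $H$ be symmetric with independent centered entries such that $\E H_{ij}^2=S_{ij}$ and $|H_{ij}|\le\kappa\sqrt{S_{ij}}$.
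Then, for every positive integer $p$,
\[
\Lp{\|H\|-\xi(S)}\lesssim\eps .
\]
\end{theorem}

The proof, in Appendix~\ref{app:floor}, is the cycle
\begin{equation}\label{eq:cycle}
\xi(S)\near\E\lambda(H)\near\E\lambda(Y+W)\near\E F(Y)\near\E F(\Gamma)\near\E\lambda(\Gamma+W)\near\xi(S).
\end{equation}
Here $W$ is a Gaussian orthogonal ensemble (GOE) matrix that carries a fixed part of the variance.
The rest of the variance is carried either by a strongly skewed two-point matrix $Y$ or by a Gaussian matrix $\Gamma$.
The function $F$ is an explicit smooth approximation to $B\mapsto\E\lambda(B+W)$.
The first and fifth links come from a Schur complement identity, and the third and sixth from the Sudakov--Fernique inequality.
The second is a comparison of moments, and the fourth is a Lindeberg replacement.

\subsection{Main Result: Recovery of the Noise Floor}

Signflipping preserves the hypotheses of Theorem~\ref{thm:floor}.
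Combining that theorem with Theorem~\ref{thm:entry} gives \cite[Theorem~6.5]{HC}, as shown in Appendix~\ref{app:main}.

\begin{theorem}[Signflipping Recovers the Noise Floor]\label{thm:main}
Under Assumption~\ref{ass:model}, for every $\alpha\in\R$ and every positive integer $p$,
\[
\Lp{\|R\circ L\|-\|N\|}\lesssim\Bigl(\frac{\log n}{n}\Bigr)^{1/2}.
\]
The same bound holds for $\|R\circ L\|-\xi(S)$ and for $\|N\|-\xi(S)$, with $S$ as in \eqref{eq:S}.
\end{theorem}

\begin{remark}[Localized Eigenvectors]\label{rem:hub}
The local law of \cite{AEK1} assumes that the solution of the quadratic vector equation is bounded uniformly in $n$.
Assumption~\ref{ass:model} does not imply this.
Take $\alpha=0$, $M=0$, $q_1=0.9$ and $q_i=0.1$ for $i>1$.
Let $h$ be the first column of $N$ without its first entry, and let $\widehat N$ be the remaining principal minor.
Then $\|h\|\to\sqrt{0.0819}\in(0.28,0.29)$ and $\|\widehat N\|\to2\sqrt{0.0099}<0.2$ in probability.
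Let $(x_1,\widehat x)$ be a unit eigenvector of $N$ whose eigenvalue $\mu$ has $|\mu|=\|N\|\ge\|h\|$.
Since $\widehat x=x_1(\mu I-\widehat N)^{-1}h$, we have $|x_1|>1/5$ with probability tending to one.
Under the boundedness assumption, this would contradict delocalization \cite[Corollary~1.14]{AEK1}.
The bound obtained in \cite[Appendix~D]{HC} involves a function that depends on $n$, so that argument does not cover this example.
The proof below does.
\end{remark}

% =========================
\section{Related Work}
\label{sec:related}

\subsection{Signflipping and Norms of Random Matrices}

Signflip parallel analysis was introduced for principal component analysis by Hong, Sheng and Dobriban \cite{HSD}.
The matrices $L_\alpha$ and the weak-community regime come from Ali and Couillet \cite{AC}.
The network method and the recovery theorem are due to Hong and Cape \cite{HC}, and we know of no other proof of that theorem.
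We do not reprove their intermediate results.
In particular, \cite[Theorem~6.4]{HC} states the rate $n^{-1/2}$ for $\|R\circ N\|-\|N\|$.
Our argument gives $\eps$ for that difference, which is all the main theorem needs.

Formula \eqref{eq:xi} is the diagonal case of Lehner's formula for the edge of a free semicircular operator \cite{Leh}; see also \cite{BBvH}.
We use it only as a definition.
General comparison theorems for sums of independent matrices are not accurate enough here.
Up to logarithms, the universality theorem of Brailovskaya and van Handel \cite{BrvH} gives an error of $n^{-1/6}$, and Tropp's one-sided comparison \cite{Tro} gives $n^{-1/4}$.
For identically distributed skewed entries, P\'ech\'e and Soshnikov \cite{PS} obtained a sharper upper bound than ours by counting long walks.

\subsection{Origins of the Techniques}

The individual tools are known.
Comparing trace moments entry by entry and then applying concentration is the method of Bandeira and van Handel \cite{BvH}.
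Skewed comparison variables appear in \cite{LvHY}, and a version with the trace exponential is in \cite{Tro}.
The Gaussian comparison in Lemma~\ref{lem:upper} is the Chevet--Gordon argument \cite{Gor,DS}.
Collins and Yamagishi \cite{CY} use the Sudakov--Fernique inequality in a similar way to prove Lehner-type upper bounds for matrix-valued GUE sums.
Lemma~\ref{lem:lower} is a one-sided form of the usual Schur complement derivation of the quadratic vector equation.

The function $F$ is the edge of a free convolution with the semicircle law \cite{Bia}.
It is also the $\ell_{1/2}$-regularized largest eigenvalue of \cite{ALO}, a relative of the barrier potential of \cite{BSS}.
Resolvent potentials are applied to matrix concentration and universality in \cite{WLZ}.
For the Lindeberg method, see \cite{Cha}.

Passing through a matrix with a Gaussian component is also standard \cite{EY}.
Usually the first few moments are \emph{matched}, and the comparison with the original matrix then relies on a local law.
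Here all moments are \emph{dominated}, which gives an inequality in one direction with no such input.
Lemma~\ref{lem:lower} supplies the other direction.
We have not seen this combination before.

% =========================
\section{Conclusion}
\label{sec:conclusion}

The guarantee for NetFlipPA follows from an entrywise estimate and the six comparisons in \eqref{eq:cycle}.
No stability theory for the quadratic vector equation is needed, and neither is any information about eigenvectors.
The special form of the variance profile enters only in the last comparison.
Extending that step to all profiles with $S_{ij}\asymp1/n$ would extend Theorem~\ref{thm:floor} to them as well.
Sparse graphs would need further ideas, since our error terms rely on the entries being of order $n^{-1/2}$.

% =========================
% =========================
\appendix

\section{Supporting Lemmas}
\label{app:lemmas}

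These lemmas provide the links of \eqref{eq:cycle}.
Their constants are uniform in the deterministic matrices $B$, $D$ and $Q$.

\begin{lemma}[Moment Domination]\label{lem:moments}
Let $H$ and $Z$ be tame, with $|\E H_{ij}^k|\le\E Z_{ij}^k$ for all $i,j$ and all integers $k\ge1$.
Then $\E\lambda(H)\near\E\lambda(Z)$.
\end{lemma}

\begin{proof}
By independence, $\E\tr H^k$ is a sum of products of moments of the entries.
Hence $\E\tr H^k\le\E\tr Z^k$ for every $k$.
Summing the exponential series and using \eqref{eq:conc} gives, for $\beta>0$,
\[
e^{\beta\E\lambda(H)}\le\E\tr e^{\beta H}\le\E\tr e^{\beta Z}\le n\,\E e^{\beta\lambda(Z)}\le n\,e^{\beta\E\lambda(Z)+C\beta^2/n}.
\]
Take logarithms and choose $\beta=\sqrt{n\log n}$.
\end{proof}

\begin{lemma}[Lower Bound]\label{lem:lower}
Let $Z$ be tame and let $D$ be diagonal.
Suppose that $0\le S_{ij}\le C/n$ for all $i,j$, and that $S_{ij}=\E Z_{ij}^2$ for $i\ne j$.
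Then there is $m\in(0,\infty)^n$ such that
\[
\max_i\Bigl\{D_{ii}+\frac1{m_i}+(Sm)_i\Bigr\}\near\E\lambda(D+Z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:conc}, we can choose $z=\E\lambda(D+Z)+C\eps$ so that the event $\Omega=\{\lambda(D+Z)\le z-n^{-1/2}\}$ has $\Pr(\Omega^c)\le n^{-2}$.
On $\Omega$, the matrix $G=(zI-D-Z)^{-1}$ is positive definite and $\|G\|\le\sqrt n$.
Set $m_i=\E[G_{ii}\mid\Omega]$.

Fix $i$, and let $h=(Z_{ij})_{j\ne i}$.
Define $\widehat\Omega$ and $\widehat G$ in the same way as $\Omega$ and $G$, with the same $z$, after deleting row and column $i$ of $D+Z$.
They are independent of $h$, and $\Omega\subseteq\widehat\Omega$.
On $\Omega$, the Schur complement formulas are
\begin{equation}\label{eq:schur}
\frac1{G_{ii}}=z-D_{ii}-Z_{ii}-h^\top\widehat Gh,
\qquad
\widehat G_{jj}=G_{jj}-\frac{G_{ij}^2}{G_{ii}}\quad(j\ne i).
\end{equation}
Since $\sum_jG_{ij}^2=(G^2)_{ii}\le\sqrt n\,G_{ii}$, the second formula gives
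\[
\sum_{j\ne i}S_{ij}\widehat G_{jj}=\sum_jS_{ij}\Bigl(G_{jj}-\frac{G_{ij}^2}{G_{ii}}\Bigr)\ge\sum_jS_{ij}G_{jj}-Cn^{-1/2}.
\]
Next, $\E\|h\|^4\lesssim1$, so $\E[\|h\|^2\one_{\Omega^c}]\lesssim n^{-1}$ by Cauchy--Schwarz.
Averaging over $h$ and using that $\widehat G$ is positive definite on $\widehat\Omega$, we get
\[
\E[h^\top\widehat Gh\,\one_\Omega]
\ge\E[h^\top\widehat Gh\,\one_{\widehat\Omega}]-\sqrt n\,\E[\|h\|^2\one_{\Omega^c}]
\ge\sum_{j\ne i}S_{ij}\E[\widehat G_{jj}\one_\Omega]-Cn^{-1/2}.
\]
The last two displays show that $\E[h^\top\widehat Gh\mid\Omega]\ge(Sm)_i-Cn^{-1/2}$.
Also, $\E|Z_{ii}|\lesssim n^{-1/2}$.
Jensen's inequality and the first formula in \eqref{eq:schur} now yield
\[
\frac1{m_i}\le\E\Bigl[\frac1{G_{ii}}\Bigm|\Omega\Bigr]\le z-D_{ii}-(Sm)_i+Cn^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Gaussian Upper Bound]\label{lem:upper}
Let $a,b\in[0,C]^n$ and $S=(ab^\top+ba^\top)/n$.
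Let $Z$ be symmetric with independent centered Gaussian entries of variance $(1+\delta_{ij})S_{ij}$.
For every symmetric $B$ and positive definite $Q$,
\[
\E\lambda(B+Z)\le\lambda(B+Q^{-1}+\Delta)+\frac{C\fro{Q}}{n},
\]
where $\Delta$ is diagonal with $\Delta_{ii}=\sum_jS_{ij}Q_{jj}$.
\end{lemma}

\begin{proof}
Let $D_a=\diag(\sqrt{a_i})$ and $D_b=\diag(\sqrt{b_i})$.
Let the matrix $\Xi\in\R^{n\times n}$ and the vectors $\gamma,\eta\in\R^n$ have independent standard Gaussian entries.
We may take $Z=n^{-1/2}(D_a\Xi D_b+D_b\Xi^\top D_a)$.
For a unit vector $x$, write $u=D_ax$ and $v=D_bx$, so that $x^\top Zx=2n^{-1/2}u^\top\Xi v$.

We compare the process $u^\top\Xi v$ with $\|v\|\gamma^\top u+\|u\|\eta^\top v$.
Between the points $(u,v)$ and $(u',v')$, the mean squared increment of the second process minus that of the first equals
\[
\bigl(\|u\|\|v\|-\|u'\|\|v'\|\bigr)^2+2\bigl(\|u\|\|u'\|-u^\top u'\bigr)\bigl(\|v\|\|v'\|-v^\top v'\bigr)\ge0 .
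\]
The Sudakov--Fernique inequality therefore gives
\[
\E\lambda(B+Z)\le\E\max_{\|x\|=1}\{x^\top Bx+2x^\top w\},
\qquad
w=n^{-1/2}\bigl(\|v\|D_a\gamma+\|u\|D_b\eta\bigr).
\]
Now $2x^\top w\le x^\top Q^{-1}x+w^\top Qw$, and
\[
w^\top Qw=\frac1n\Bigl(\|v\|^2\,\gamma^\top D_aQD_a\gamma+\|u\|^2\,\eta^\top D_bQD_b\eta+2\|u\|\|v\|\,\gamma^\top D_aQD_b\eta\Bigr).
\]
The three Gaussian forms on the right do not depend on $x$, and each has standard deviation $O(\fro{Q})$.
Their means are $\sum_ja_jQ_{jj}$, $\sum_jb_jQ_{jj}$ and $0$.
Substituting these means turns the right side into $x^\top\Delta x$.
Since $\|u\|,\|v\|\lesssim1$, it follows that $\E\max_{\|x\|=1}|w^\top Qw-x^\top\Delta x|\lesssim\fro{Q}/n$, which proves the claim.
\end{proof}

For the remaining two lemmas, fix a constant $c>0$.
Let $W$ be a GOE matrix with entry variances $(1+\delta_{ij})c/n$, and define
\begin{equation}\label{eq:F}
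F(B)\coloneqq\min_{z>\lambda(B)}\Bigl\{z+\frac cn\tr(zI-B)^{-1}\Bigr\}.
\end{equation}
The objective has positive second derivative and diverges at both ends of the interval.
Its minimizer $z=z(B)$ is thus unique, and it is smooth in $B$ by the implicit function theorem.
At the minimizer, $G=(zI-B)^{-1}$ satisfies
\begin{equation}\label{eq:crit}
\fro{G}^2=\tr G^2=n/c .
\end{equation}

\begin{lemma}[Adding a GOE Matrix]\label{lem:goe}
For every symmetric $B$, we have $F(B)\near\E\lambda(B+W)\near F(B)$.
\end{lemma}

\begin{proof}
For the second inequality, apply Lemma~\ref{lem:upper} with $a_i=b_i=\sqrt{c/2}$ and $Q=G$.
Then $B+Q^{-1}+\Delta=F(B)I$, and the error is $O(n^{-1/2})$ by \eqref{eq:crit}.

For the first, the orthogonal invariance of $W$ lets us assume that $B$ is diagonal.
Let $m$ be given by Lemma~\ref{lem:lower} with $D=B$, $Z=W$ and $S_{ij}=c/n$.
Put $t=\max_i\{B_{ii}+1/m_i\}$.
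Then $t>\lambda(B)$ and $1/(t-B_{ii})\le m_i$ for all $i$.
Hence $F(B)\le t+\frac cn\sum_im_i\near\E\lambda(B+W)$.
\end{proof}

\begin{lemma}[Replacement]\label{lem:swap}
If $Y$ and $\Gamma$ are tame and $\E Y_{ij}^2=\E\Gamma_{ij}^2$ for all $i,j$, then $|\E F(Y)-\E F(\Gamma)|\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
With $G$ as in \eqref{eq:crit}, let $r_k=\|Ge_k\|$ and $\phi_{ij}(B)=r_i^2r_j^2/n$.
By \eqref{eq:crit}, $\sum_{i,j}\phi_{ij}(B)=n/c^2$ for every $B$.
Fix $i\le j$, and let $U$ have ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere.
We first show that, for all $B$ and $t$,
\begin{equation}\label{eq:third}
\Bigl|\frac{d^3}{dt^3}F(B+tU)\Bigr|\lesssim\phi_{ij}(B+tU)
\qquad\text{and}\qquad
\phi_{ij}(B+tU)\le e^{C\sqrt n|t|}\phi_{ij}(B).
\end{equation}

Dots denote derivatives along $B+tU$.
With $V=U-\dot zI$, we have $\dot G=GVG$.
Differentiating \eqref{eq:crit} gives $\tr(G^3V)=0$, that is, $\dot z=\tr(G^3U)/\tr G^3$.
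In particular, $|\dot z|\le1$ and $\|V\|\le2$.
Using \eqref{eq:crit} for the first derivative and $\tr(G^3V)=0$ for the next two, we find
\[
\dot F=\frac cn\tr(G^2U),
\qquad
\ddot F=\frac{2c}{n}\tr(GVGVG),
\qquad
\dddot F=\frac{6c}{n}\tr(\dot GV\dot G).
\]
Observe that $\fro{GUG}\le2r_ir_j$ and $|\tr(G^3U)|\le2\|G\|r_ir_j$.
Also, $\|G\|\fro{G^2}\le\tr G^3$, because $\|G\|^2\tr G^4\le\|G\|^3\tr G^3\le(\tr G^3)^2$.
Therefore
\[
\fro{\dot G}\le\fro{GUG}+|\dot z|\,\fro{G^2}\le4r_ir_j ,
\]
which gives the first bound in \eqref{eq:third}.
The second follows by integrating $|\dot r_k|\le\|GVGe_k\|\le2\sqrt{n/c}\;r_k$.

Now take $Y$ and $\Gamma$ independent.
For $s\in[0,1]$, form a symmetric matrix $Z$ by choosing each entry independently from $Y$ with probability $s$ and from $\Gamma$ otherwise.
Let $Z^{ij}$ be $Z$ with its $(i,j)$ and $(j,i)$ entries set to zero.
The expectation of $F(Z)$ is affine in each selection probability, so
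\[
\frac{d}{ds}\E F(Z)=\sum_{i\le j}\E\bigl[F(Z^{ij}+Y_{ij}U)-F(Z^{ij}+\Gamma_{ij}U)\bigr],
\]
where $U$ is the matrix associated with $(i,j)$.
Expand each summand around $Z^{ij}$, which is independent of $Y_{ij}$, $\Gamma_{ij}$ and $Z_{ij}$.
The terms of order at most two cancel in expectation.
Tameness gives $\E[|Y_{ij}|^3e^{C\sqrt n|Y_{ij}|}]\lesssim n^{-3/2}$, and likewise for $\Gamma_{ij}$.
By \eqref{eq:third}, the summand is thus $O(n^{-3/2}\,\E\phi_{ij}(Z^{ij}))$.
The second bound in \eqref{eq:third}, applied at $B=Z$, also gives
\[
\E\phi_{ij}(Z)\ge\E e^{-C\sqrt n|Z_{ij}|}\cdot\E\phi_{ij}(Z^{ij})\gtrsim\E\phi_{ij}(Z^{ij}).
\]
Hence $|\frac{d}{ds}\E F(Z)|\lesssim n^{-3/2}\,\E\sum_{i,j}\phi_{ij}(Z)\lesssim n^{-1/2}$.
Integrating over $s$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:entry}}
\label{app:entry}

Let $f(x,\theta)=\theta^{-\alpha}(x-\theta)$ and $\theta_{ij}=d_id_j/d_+$.
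If $d_id_j=0$, then $L_{ij}=0$.
Otherwise, \eqref{eq:LN} reads
\[
\sqrt n\,L_{ij}=f(A_{ij},\theta_{ij}),
\qquad
\sqrt n\,N_{ij}=f(A_{ij},q_iq_j)+O(n^{-1/2}).
\]
Put $\sigma=\sum_jq_j$, which is of order $n$, and note that $\E d_i=\sigma q_i+O(\sqrt n)$.
Fix $t$ with $2t-1=p(2|\alpha|+3)$.
By Hoeffding's inequality, the event $\mathcal E=\{\max_i|d_i-\E d_i|\le\sqrt{tn\log n}\}$ has $\Pr(\mathcal E^c)\le2n^{1-2t}$.

On $\mathcal E$, we have $d_i=\sigma q_i(1+O(\eps))$ for all $i$, and hence $d_+=\sigma^2(1+O(\eps))$.
It follows that $\theta_{ij}=q_iq_j+O(\eps)$.
The functions $f(0,\cdot)$ and $f(1,\cdot)$ are Lipschitz on $[q_{\min}^2/2,1]$, so $\|L-N\|_{\max}\lesssim\eps/\sqrt n$ on $\mathcal E$.

Whenever $d_id_j>0$, we have $n^{-2}\le\theta_{ij}\le n^2$.
Thus $\|L-N\|_{\max}\lesssim n^{2|\alpha|+2}$ always, and $\mathcal E^c$ contributes $O(1/n)$ to the $\mathsf{L}_p$ norm.
This proves the first bound.
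Given $A$, the matrix $R\circ(L-N)$ has independent centered entries bounded by $\|L-N\|_{\max}$.
Applying \eqref{eq:norm} conditionally on $A$ gives the second.
\qed

\section{Proof of Theorem~\ref{thm:floor}}
\label{app:floor}

Take $c=\kappa^{-2}$ in the definitions of $W$ and $F$, so that $S_{ij}\ge2c/n$.
Put $T_{ij}=(1+\delta_{ij})(S_{ij}-c/n)$, and note that $T_{ij}\ge S_{ij}/2$.
With $\ell=6\kappa$, let $y$ equal $\ell$ with probability $1/(1+\ell^2)$ and $-1/\ell$ otherwise.
Then $\E y=0$, $\E y^2=1$, and
\[
\E y^k=\frac{\ell^k+(-1)^k\ell^{2-k}}{1+\ell^2}\ge\frac{\ell^{k-2}}2\qquad(k\ge3).
\]
Let $Y$ and $\Gamma$ be symmetric with independent entries, where $Y_{ij}$ has the law of $\sqrt{T_{ij}}\,y$ and $\Gamma_{ij}$ is centered Gaussian with variance $T_{ij}$.
Take $Y$, $\Gamma$ and $W$ independent.
These matrices are tame, as are $H$ and $Y+W$.
We verify the six links of \eqref{eq:cycle} in order.

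\begin{enumerate}
\item Lemma~\ref{lem:lower} with $D=0$ gives $\xi(S)\near\E\lambda(H)$.

\item The entry $Y_{ij}+W_{ij}$ is centered and has variance $(1+\delta_{ij})S_{ij}\ge\E H_{ij}^2$.
All moments of $Y_{ij}$ and $W_{ij}$ are nonnegative.
So, for $k\ge3$,
\[
\E(Y_{ij}+W_{ij})^k\ge\E Y_{ij}^k\ge\frac14\Bigl(\frac{\ell}{\sqrt2}\Bigr)^{k-2}S_{ij}^{k/2}\ge\kappa^{k-2}S_{ij}^{k/2}\ge|\E H_{ij}^k| .
\]
Lemma~\ref{lem:moments} gives $\E\lambda(H)\near\E\lambda(Y+W)$.

\item Lemma~\ref{lem:goe}, conditionally on $Y$, gives $\E\lambda(Y+W)\near\E F(Y)$.

\item Lemma~\ref{lem:swap} gives $\E F(Y)\near\E F(\Gamma)$.

\item Lemma~\ref{lem:goe}, conditionally on $\Gamma$, gives $\E F(\Gamma)\near\E\lambda(\Gamma+W)$.

\item The infimum in \eqref{eq:xi} may be restricted to $\|m\|^2\le n/c$.
To see this, let $m_i(t)=(1/m_i+t)^{-1}$, which decreases to zero as $t\to\infty$.
As long as $\|m(t)\|^2\ge n/c$,
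\[
\frac{d}{dt}\Bigl\{\frac1{m_i(t)}+(Sm(t))_i\Bigr\}=1-\sum_jS_{ij}m_j(t)^2\le0\qquad\text{for every }i.
\]
The matrix $\Gamma+W$ is Gaussian with entry variances $(1+\delta_{ij})S_{ij}$.
Apply Lemma~\ref{lem:upper} to it with $B=0$ and $Q=\diag(m)$, and take the infimum over $\|m\|^2\le n/c$.
This gives $\E\lambda(\Gamma+W)\le\xi(S)+Cn^{-1/2}$.
\end{enumerate}

The cycle shows that $|\E\lambda(H)-\xi(S)|\lesssim\eps$.
Together with \eqref{eq:conc}, this yields $\Lp{\lambda(H)-\xi(S)}\lesssim\eps$.
The same bound holds for $-H$, which satisfies the same hypotheses.
Since $\|H\|=\max\{\lambda(H),\lambda(-H)\}$, the theorem follows.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $S$ be as in \eqref{eq:S}.
Rescale the noise so that its variances are exactly $S_{ij}$:
\[
H_{ij}\coloneqq N_{ij}\sqrt{\frac{q_iq_j(1-q_iq_j)}{P_{ij}(1-P_{ij})}} .
\]
For large $n$, the $P_{ij}$ lie in a fixed compact subinterval of $(0,1)$, and the square root equals $1+O(n^{-1/2})$.
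Both $N-H$ and $R\circ(N-H)$ therefore have independent centered entries of size $O(1/n)$.
By \eqref{eq:norm}, their operator norms are $O(n^{-1/2})$ in $\mathsf{L}_p$.

Both $H$ and $R\circ H$ satisfy the hypotheses of Theorem~\ref{thm:floor}, with the same $S$ and with $\kappa$ depending only on $\alpha$, $q_{\min}$ and $q_{\max}$.
By the triangle inequality,
\begin{align*}
\bigl|\|N\|-\xi(S)\bigr|&\le\|N-H\|+\bigl|\|H\|-\xi(S)\bigr|,\\
\bigl|\|R\circ L\|-\xi(S)\bigr|&\le\|R\circ(L-N)\|+\|R\circ(N-H)\|+\bigl|\|R\circ H\|-\xi(S)\bigr|.
\end{align*}
Every term on the right is $O(\eps)$ in $\mathsf{L}_p$, by the preceding paragraph and Theorems~\ref{thm:entry} and~\ref{thm:floor}.
Adding the two inequalities gives $\Lp{\|R\circ L\|-\|N\|}\lesssim\eps$.
\qed

\end{document}
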